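\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bracket}[1]{\langle#1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^{c}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A single Bloch sphere representation for all three-vertex geometric phases\\ of an $N$-state system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The geometric phase of three states of an $N$-state system is known to be given by $N-1$ solid angles on the Bloch sphere, but only after a unitary transformation adapted to the particular triple. Without it, the solid angles of the Majorana points must be supplemented by a correlation term. We show that neither is needed. For every $N$ we construct a one-to-one, continuous, rotation-covariant representation of pure states by $N-1$ unordered points such that every three-vertex geometric phase, and the phase of every piecewise analytic loop, is exactly minus half the total solid angle swept by the points. The mean spin is exactly half the sum of the points. We prove that $N-1$ is the smallest possible number, and that for $N\ge3$ no finite number of points allows the sides of the triangles to be great-circle arcs. For three-state systems the points are given in closed form.
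\end{abstract}

\maketitle

\section{Introduction}

Geometric phases were found by Pancharatnam in polarization optics \cite{Pancharatnam} and by Berry in adiabatic evolution \cite{Berry}, and were later recognized as properties of curves in the space of states \cite{Aharonov,Samuel}. A closed curve $C$ of states, represented by a closed curve of unit vectors, carries the phase
\begin{equation}
 \gamma(C)=-\oint\im\bracket{\varPsi|\dd\varPsi}\pmod{2\pi}. \label{eq:loop}
\end{equation}
When $C$ is the geodesic triangle through three mutually nonorthogonal states, this is the argument of a Bargmann invariant \cite{Bargmann,Samuel},
\begin{equation}
 \gamma(\varPsi_1,\varPsi_2,\varPsi_3)=\arg\bracket{\varPsi_1|\varPsi_3}\bracket{\varPsi_3|\varPsi_2}\bracket{\varPsi_2|\varPsi_1}. \label{eq:three}
\end{equation}
Such three-vertex phases are the elementary objects of the kinematic theory \cite{Mukunda}. For a qubit, all of them can be read from one picture: a state is a point on the Bloch sphere, and $\gamma$ is minus half the enclosed solid angle.

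Two extensions of this picture to $N$-state systems have been developed, both based on the $N-1$ Majorana points of a state \cite{Majorana}. Tamate, Ogawa, and Kitano \cite{Tamate} expressed Eq.~(\ref{eq:three}) through $N-1$ spherical triangles, after a unitary transformation that turns two of the three states into spin coherent states. Their method has been applied to null phase curves \cite{Akhilesh} and to weak values \cite{Cormann,Ferraz}. It is now also known that any single Bargmann invariant can be realized by qubit states \cite{Pratapsi,Xu}. In all these results, the points drawn for one state depend on the states with which it is compared.

The second extension keeps the Majorana points of each state. Hannay \cite{Hannay}, Bruno \cite{Bruno}, and Liu and Fu \cite{Liu} showed that the phase then contains, besides the solid angles of the points, a term describing their correlations. This term remains central in recent treatments \cite{KamLiu,Kam}. One can avoid it by using populations and relative phases in a fixed basis as coordinates, but these coordinates are singular and do not respect rotations.

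In this paper we show that the qubit picture extends to every $N$ with no adapted transformation and no correlation term. The Majorana points are replaced by another set of $N-1$ points, which we call canonical points. They depend on the state alone, determine it uniquely, and rotate rigidly with it. The same points give all three-vertex phases at once.

Our main tool is Moser's deformation argument \cite{Moser}. The closest mathematical result we know of is that of Perutz \cite{Perutz}, who used a method of Varouchas \cite{Varouchas} to smooth the sum of the area forms on the space of unordered points of a surface. That procedure changes the form in a neighborhood of the configurations with coincident points. We must leave the form unchanged and include the coincidences, where Moser's equation is singular. This is the main difficulty of the proof. For $N=3$, the underlying relation between two spheres and the projective plane is familiar in symplectic topology \cite{Oakley,Adaloglou}.

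Section~\ref{sec:result} states the representation and reduces it to an identity between connection forms, which is proved in Sec.~\ref{sec:construction}. Section~\ref{sec:limits} shows that the number of points cannot be lowered and that curved sides cannot be avoided. Three-state systems are worked out in Sec.~\ref{sec:example}, and Sec.~\ref{sec:summary} gives a summary.

\section{Bloch sphere representation by canonical points} \label{sec:result}

Let $n=N-1\ge1$. We regard the Hilbert space as the symmetric subspace of $n$ qubits, with projector $\mathcal S$ and total spin $\mathbf J$ ($\hbar=1$). A rotation acts by the same SU(2) matrix on each qubit. Let $P=\mathbb{CP}^n$ be the space of states and $M=(S^2)^n$ the space of ordered lists of $n$ points on the Bloch sphere. The unit product vectors $\ket{a}=\ket{a_1}\cdots\ket{a_n}$ form a circle bundle $B$ over $M$. The Majorana representation is the map
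\begin{equation}
 \tilde\pi(a)=\mathcal S\ket{a}/\|\mathcal S\ket{a}\| .
\end{equation}
It induces a holomorphic map $\pi$ from $M$ onto $P$, and two lists have the same image exactly when they differ by a permutation \cite{Majorana}.

The multiplicities with which the points of a list coincide form a partition $\lambda$ of $n$, which we call the pattern. Let $M_\lambda$ be the set of lists with pattern $\lambda$, and let $P_\lambda=\pi(M_\lambda)$. Both are manifolds, as recalled in Sec.~\ref{sec:construction}.

We call a piecewise smooth loop in $P$ admissible if its pattern is locally constant except at finitely many parameter values. Every piecewise real-analytic loop is admissible. Indeed, the closure of each $P_\lambda$ is an algebraic variety, so a compact analytic arc either lies in it or meets it finitely many times, and membership in these closures determines the pattern. In particular, every geodesic triangle is admissible.

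Our main result is the following. {\it For every $N$, one can assign to each state an unordered set of unit vectors $\mathbf r_1,\dots,\mathbf r_n$, counted with multiplicity, with these properties.

(A) The assignment is a homeomorphism from $P$ onto the space of all such sets. It commutes with rotations, has the same pattern as the Majorana points, and is smooth on each $P_\lambda$.

(B) For every admissible loop $C$,
\begin{equation}
 \gamma(C)=-\frac12\oint\sum_{k=1}^{n}(1-\cos\vartheta_k)\,\dd\varphi_k \pmod{2\pi}, \label{eq:main}
\end{equation}
where $(\vartheta_k,\varphi_k)$ are the polar angles of $\mathbf r_k$.

(C) For every state,}
\begin{equation}
 \bracket{\varPsi|\mathbf J|\varPsi}=\frac12\sum_{k=1}^{n}\mathbf r_k . \label{eq:spin}
\end{equation}

In Eq.~(\ref{eq:main}) the polar axis is chosen so that the points avoid the south pole. At the exceptional parameter values the integral is improper, and its convergence is part of the assertion.

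For three mutually nonorthogonal states, property (B) says that $\gamma(\varPsi_1,\varPsi_2,\varPsi_3)$ is minus half the total solid angle swept along their geodesic triangle. For almost all triples no points coincide along the way, since coincidence has real codimension two. If each point returns to its own initial position, we then obtain $N-1$ curvilinear triangles, with solid angles $\varOmega^{(k)}$, whose vertices are the canonical points of the three states, and
\begin{equation}
 \gamma(\varPsi_1,\varPsi_2,\varPsi_3)=-\frac12\sum_{k=1}^{N-1}\varOmega^{(k)} \pmod{2\pi}.
\end{equation}
This has the form found in Ref.~\cite{Tamate}, but the states have not been transformed. If the points return permuted, each cycle of length $\ell$ contributes one polygon with $3\ell$ sides in place of $\ell$ triangles.

Properties (A)--(C) follow from a single statement about state vectors. Define the connection forms
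\begin{equation}
 A=\im\bracket{\varPsi|\dd\varPsi},\qquad \alpha=\im\bracket{a|\dd a}
\end{equation}
on the symmetric unit vectors and on $B$, respectively. The curvature of $A$ is the Fubini--Study form $\omega$ on $P$. The curvature $\sigma$ of $\alpha$ is half the sum of the $n$ area forms on $M$.

We prove the following in Sec.~\ref{sec:construction}. {\it There is a continuous map $\tilde h$ from $B$ to the symmetric unit vectors that commutes with overall phases and rotations and is invariant under permutations. The induced map $h:M\to P$ is onto, and each of its fibers is one permutation orbit. It maps $M_\lambda$ onto $P_\lambda$ as a local diffeomorphism. Over each $M_\lambda$, the map $\tilde h$ is smooth and}
\begin{equation}
 \tilde h^*A=\alpha . \label{eq:key}
\end{equation}

We define the canonical points of a state $p$ as the entries of any list in $h^{-1}(p)$. A continuous bijection between compact Hausdorff spaces is a homeomorphism, so (A) holds.

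To derive (B), parametrize $C$ by $0\le t\le1$. Between two exceptional values, $C$ lifts through the finite covering $M_\lambda\to P_\lambda$ to a piecewise smooth path $x(t)$. At each end of the interval, the accumulation set of $x(t)$ is connected and lies in a finite fiber of $h$, so $x(t)$ has a limit. After relabeling on successive intervals, $x(t)$ is continuous, and $x(1)$ is a permutation of $x(0)$. The trajectories have zero area, so a suitable polar axis exists. Put
\begin{equation}
 \ket{a(t)}=\bigotimes_{k=1}^n\Bigl(\cos\frac{\vartheta_k}{2}\ket0+\ee^{\ii\varphi_k}\sin\frac{\vartheta_k}{2}\ket1\Bigr).
\end{equation}
Then $\varPsi(t)=\tilde h(a(t))$ is a continuous curve of vectors over $C$. It is closed because $\tilde h$ is permutation invariant. Write $\varPsi(t)=\ee^{\ii\chi(t)}\varPsi_0(t)$, where $\varPsi_0$ is closed and piecewise smooth. The function $\chi$ is continuous, and $\chi(1)-\chi(0)\in2\pi\mathbb Z$. Except at finitely many $t$, Eq.~(\ref{eq:key}) gives
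\begin{equation}
 \frac12\sum_k(1-\cos\vartheta_k)\dot\varphi_k=\dot\chi+\im\bracket{\varPsi_0|\dot\varPsi_0}.
\end{equation}
Since $\chi$ is continuous, the improper integral of the right side converges. Its value is $-\gamma(C)$ modulo $2\pi$, which proves (B).

To derive (C), we evaluate Eq.~(\ref{eq:key}) on the orbit $\ee^{-\ii t\,\mathbf e\cdot\mathbf J}\ket a$, along which the pattern is constant. The left side gives $-\mathbf e\cdot\bracket{\varPsi|\mathbf J|\varPsi}$ and the right side gives $-\frac12\sum_k\mathbf e\cdot\mathbf r_k$, for every direction $\mathbf e$.

Equation~(\ref{eq:key}) also gives $h^*\omega=\sigma$ wherever the points are distinct, and this has two further consequences. First, the volume forms agree on a set of full measure. The canonical points of a uniformly random state are therefore distributed as $n$ independent uniform points, whereas its Majorana points repel each other \cite{HannayRandom}. Second, the Schr\"odinger equation is Hamilton's equation for $\omega$ and the energy $\mathcal E=\bracket{\varPsi|\hat H|\varPsi}$. As long as the points are distinct, it therefore reads
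\begin{equation}
 \dot{\mathbf r}_k=2\,\frac{\partial\mathcal E}{\partial\mathbf r_k}\times\mathbf r_k .
\end{equation}
The points move as classical spins, without the kinematic coupling that is present between Majorana points \cite{Bruno}.

\section{Construction of the canonical points} \label{sec:construction}

We deform $\alpha$ into $\tilde\pi^*A$ through a family of connections and follow the deformation with a flow on $B$. The curvature of $\tilde\pi^*A$ is degenerate where points coincide, so a general flow of this kind could merge different configurations at its final instant. We choose the family so that every trajectory comes to rest before that instant.

For a real function $G$ on a complex manifold with complex structure $I$, we write
\begin{equation}
 \dc G=\im\partial G=-\tfrac12\,\dd G\circ I,
\end{equation}
so that $\dd\dc G=\ii\partial\bar\partial G$. For a real $(1,1)$-form $\eta$, the inequality $\eta\ge0$ means $\eta(Y,IY)\ge0$ for all $Y$. Such inequalities are preserved by holomorphic pullback. Lengths on $P$ are measured by $|Y|^2=\omega(Y,IY)$.

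We begin with the difference between the two connections. Let
\begin{equation}
 F=-\log\|\mathcal S\ket a\|^2\ge0 .
\end{equation}
This function is smooth on $M$ and invariant under permutations and rotations. We also regard it as a continuous function on $P$. For a holomorphic family of nonzero vectors $W$, the connection form of $W/\|W\|$ is $\dc\log\|W\|^2$. Applying this to $V=\bigotimes_k(\ket0+z_k\ket1)$ and to $\mathcal SV$, where the $z_k$ are stereographic coordinates, we find
\begin{equation}
 \alpha=\tilde\pi^*A+\dc F,\qquad \sigma=\pi^*\omega+\dd\dc F. \label{eq:diff}
\end{equation}
The integral of $\dc F$ is the correlation term of Refs.~\cite{Hannay,Bruno,Liu}.

The function $F$ is not smooth on $P$ at degenerate states, but it can be touched from below by smooth functions. {\it For each $\lambda$ there is a smooth rotation-invariant function $u_\lambda$ on an invariant open neighborhood of $P_\lambda$ such that}
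\begin{equation}
 u_\lambda\le F,\qquad u_\lambda=F\ \text{ on }P_\lambda . \label{eq:support}
\end{equation}

To see this, take $p\in P_\lambda$ and a stereographic coordinate in which none of its Majorana points is at infinity. The Majorana points of a nearby state fall into clusters, labeled by $\nu$, one around each distinct point of $p$. The polynomials $Q_\nu(\xi)=\prod_{k\in\nu}(\xi-z_k)$ are pairwise coprime, so their coefficients are holomorphic coordinates on $P$ near $p$. Let $c_\nu$ be the mean of the roots of $Q_\nu$. Near $p$, the set $P_\lambda$ is given by $Q_\nu=(\xi-c_\nu)^{\deg Q_\nu}$ for all $\nu$. Hence $P_\lambda$ is a locally closed submanifold with coordinates $c_\nu$, and $\pi:M_\lambda\to P_\lambda$ is a local diffeomorphism. Now compare
\begin{align}
 F&=\sum_k\log(1+|z_k|^2)-\log\|\mathcal SV\|^2,\\
 u&=\sum_\nu\sum_{k\in\nu}\log\frac{|1+\bar c_\nu z_k|^2}{1+|c_\nu|^2}-\log\|\mathcal SV\|^2 .
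\end{align}
The vector $\mathcal SV$ and the products $\prod_{k\in\nu}(1+\bar c_\nu z_k)$ are polynomials in the coefficients of the $Q_\nu$ and their conjugates, and they are nonzero at $p$. Thus $u$ is smooth on $P$ near $p$. The Cauchy--Schwarz inequality
\begin{equation}
 |1+\bar cz|^2\le(1+|c|^2)(1+|z|^2)
\end{equation}
gives $u\le F$, with equality on $P_\lambda$. Both conditions in Eq.~(\ref{eq:support}) are preserved by convex combinations. We obtain $u_\lambda$ by joining these local functions and their rotated copies with a partition of unity and then averaging over SU(2).

We next assemble the $u_\lambda$ into functions on all of $P$. For $j=1,2,\dots$, let $K_{\lambda,j}$ be the set of points of $P_\lambda$ whose distance from $\overline{P_\lambda}\setminus P_\lambda$ is at least $1/j$, with $K_{\lambda,j}=P_\lambda$ if $P_\lambda$ is closed. These sets are compact, invariant, and increasing in $j$. Every point of $P_\lambda$ has a neighborhood in $P_\lambda$ contained in one of them. For fixed $j$ they are disjoint and finite in number. Using invariant cutoff functions, we therefore find a smooth invariant function $v_j$ on $P$ and a number $\epsilon_j>0$ such that, for every $\lambda$,
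\begin{equation}
 v_j=u_\lambda\quad\text{at distance less than $\epsilon_j$ from }K_{\lambda,j}. \label{eq:v}
\end{equation}

Choose $b_j\ge1$ so that $|\dd v_j|\le b_j$ and $\dd\dc v_j\le b_j\omega$, and so that $b_j$ bounds the $C^j$ norm of $v_j$. Put $E=\max F+1/8$. Then choose $s_1>s_2>\dots>0$ such that
\begin{equation}
 \sum_j s_jb_j^2\le\frac14,\qquad \sqrt{2Es_j}<\epsilon_j . \label{eq:s}
\end{equation}
In particular, $s_1\le1/4$ and $s_j\to0$.

The deformation has a parameter $0<s\le1$. We define functions on $M$ by
\begin{align}
 G_s&=F-v_j\circ\pi\qquad(s_{j+1}<s\le s_j),\\
 \varPhi_s&=\int_0^sG_{s'}\,\dd s' .
\end{align}
For $s\le s_1$ we have $\varPhi_s=sF-\kappa_s\circ\pi$, where $\kappa_s$ is a linear combination of the $v_j$ with coefficients in $[0,s_j]$. By Eq.~(\ref{eq:s}), this series converges with all its derivatives, and $|\dd\kappa_s|\le1/4$ and $\dd\dc\kappa_s\le\omega/4$. For $s_1<s\le1$ we set $G_s=(F-\varPhi_{s_1})/(1-s_1)$, so that $\varPhi_1=F$. The connections and their curvatures are
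\begin{equation}
 \alpha_s=\tilde\pi^*A+\dc\varPhi_s,\qquad \omega_s=\pi^*\omega+\dd\dc\varPhi_s .
\end{equation}
Equation~(\ref{eq:diff}) gives $\alpha_1=\alpha$. For $s\le s_1$ it gives
\begin{align}
 \omega_s&=s\sigma+\pi^*\bigl[(1-s)\omega-\dd\dc\kappa_s\bigr]\nonumber\\
 &\ge s\sigma+\tfrac12\pi^*\omega . \label{eq:pos}
\end{align}
For $s\ge s_1$, the form $\omega_s$ is a convex combination of $\omega_{s_1}$ and $\sigma$. Thus $|Y|_s^2=\omega_s(Y,IY)$ is a metric on $M$ for every $s>0$.

Following Moser \cite{Moser}, we define a vector field $X_s$ on $M$ by $\omega_s(X_s,\cdot)=-\dc G_s$. Evaluating this equation on $IX_s$ gives
\begin{equation}
 \dd G_s(X_s)=-2|X_s|_s^2 . \label{eq:grad}
\end{equation}
Let $\tilde X_s$ be the lift of $X_s$ to $B$ with $\alpha_s(\tilde X_s)=0$. Let $f_s$ and $\tilde f_s$ be the flows of these fields, starting from the identity at $s=1$ and running toward $s=0$. The spaces are compact, and the fields have only finitely many jumps in any interval $[s,1]$. Hence $f_s$ and $\tilde f_s$ are diffeomorphisms for every $s>0$. They commute with permutations and rotations, and $\tilde f_s$ commutes with overall phases. Between the jumps, Cartan's formula gives
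\begin{equation}
 \frac{\dd}{\dd s}\tilde f_s^*\alpha_s=\tilde f_s^*\bigl[\dc G_s+\omega_s(X_s,\cdot)\bigr]=0 ,
\end{equation}
and therefore
\begin{equation}
 \tilde f_s^*\alpha_s=\alpha\qquad(0<s\le1). \label{eq:moser}
\end{equation}

We now take the limit $s\to0$. Consider a trajectory $x(s)=f_s(x)$ for $s\le s_1$. Equation~(\ref{eq:pos}) implies $|\pi_*X_s|\le\sqrt2\,|X_s|_s$. For $s_{j+1}<s<s_j$ we have $F=G_s+v_j\circ\pi$, so Eq.~(\ref{eq:grad}) yields
\begin{align}
 \frac{\dd}{\dd s}F(x(s))&\le-2|X_s|_s^2+\sqrt2\,b_j|X_s|_s\nonumber\\
 &\le-|X_s|_s^2+\tfrac12b_j^2 .
\end{align}
We integrate and use $F\ge0$ and Eq.~(\ref{eq:s}). Along every trajectory,
\begin{equation}
 \int_0^{s_1}|X_s|_s^2\,\dd s\le E,\qquad
 \int_0^{s}|X_{s'}|_{s'}\,\dd s'\le\sqrt{Es}, \label{eq:energy}
\end{equation}
where the second bound follows from the first by the Cauchy--Schwarz inequality. Hence $\pi\circ f_s$ converges uniformly to a continuous map $h:M\to P$, and
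\begin{equation}
 \operatorname{dist}\bigl(\pi(x(s)),h(x)\bigr)\le\sqrt{2Es}. \label{eq:rate}
\end{equation}

The vectors $\tilde\pi(\tilde f_s(a))$ converge as well. The horizontal part of their velocity is bounded by a constant times $|\pi_*X_s|$. Since $\alpha_s(\tilde X_s)=0$, the part along the phase direction is
\begin{equation}
 A(\tilde\pi_*\tilde X_s)=-s\,\dc F(X_s)+\dc\kappa_s(\pi_*X_s).
\end{equation}
The function $F$ is smooth on $M$ and $\omega_s\ge s\sigma$, so $|\dc F(X_s)|$ is at most a constant times $s^{-1/2}|X_s|_s$. The whole velocity is thus at most a constant times $|X_s|_s$. By Eq.~(\ref{eq:energy}), the limit
\begin{equation}
 \tilde h=\lim_{s\to0}\tilde\pi\circ\tilde f_s
\end{equation}
is uniform. It is continuous, covers $h$, and has the required symmetries.

It remains to identify the fibers of $h$ and to prove Eq.~(\ref{eq:key}). Both follow once we show that each trajectory stops at a positive value of $s$. Let $p=h(x)$, and choose $\lambda$ and $j$ with $p\in K_{\lambda,j}$. For $i\ge j$ and $s_{i+1}<s\le s_i$, Eqs.~(\ref{eq:s}) and (\ref{eq:rate}) place $\pi(x(s))$ at distance less than $\epsilon_i$ from $p\in K_{\lambda,i}$. By Eq.~(\ref{eq:v}), for all $s\le s_j$ the function $G_s$ therefore agrees near $x(s)$ with one fixed function,
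\begin{equation}
 D=F-u_\lambda\circ\pi\ge0 .
\end{equation}
Since $F-u_\lambda$ is continuous near $p$ and vanishes at $p$, we have $D(x(s))\to0$ as $s\to0$. Integrating Eq.~(\ref{eq:grad}) then gives
\begin{equation}
 0\le D(x(s_j))=-2\int_0^{s_j}|X_s|_s^2\,\dd s .
\end{equation}
The trajectory is thus at rest for $s\le s_j$, and $p=\pi(f_{s_j}(x))$.

Conversely, suppose that $\pi(y)\in K_{\lambda,j}$. By Eqs.~(\ref{eq:support}) and (\ref{eq:v}), $y$ is a local minimum of $G_s$ for every $s\le s_j$. For these $s$, the differential $\dd G_s$ vanishes at $y$, and so do $X_s$ and $\dd\varPhi_s$. Combining the two directions, we obtain
\begin{equation}
 h^{-1}(p)=f_{s_j}^{-1}\bigl(\pi^{-1}(p)\bigr)\qquad(p\in K_{\lambda,j}). \label{eq:fiber}
\end{equation}
Moreover, $\tilde h=\tilde\pi\circ\tilde f_{s_j}$ over $h^{-1}(K_{\lambda,j})$, and $\alpha_{s_j}=\tilde\pi^*A$ at all points over $\pi^{-1}(K_{\lambda,j})$.

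The diffeomorphism $f_{s_j}$ commutes with permutations, so it maps orbits to orbits and preserves patterns. Equation~(\ref{eq:fiber}) therefore shows that every fiber of $h$ is exactly one orbit and that $h^{-1}(P_\lambda)=M_\lambda$. Each point of $M_\lambda$ has a neighborhood in $M_\lambda$ contained in some $h^{-1}(K_{\lambda,j})$. Over that neighborhood $\tilde h$ is smooth, $h$ is a local diffeomorphism into $P_\lambda$, and Eq.~(\ref{eq:moser}) gives
\begin{equation}
 \tilde h^*A=\tilde f_{s_j}^*\tilde\pi^*A=\tilde f_{s_j}^*\alpha_{s_j}=\alpha .
\end{equation}
This proves Eq.~(\ref{eq:key}) and completes the construction.

\section{Number of points and shape of the triangles} \label{sec:limits}

Fewer than $N-1$ points cannot suffice. Suppose that $m$ points depend smoothly on the state in some open subset of $P$ and satisfy the analog of Eq.~(\ref{eq:main}) for all small geodesic triangles there. Applying Stokes' theorem and shrinking the triangles, we find that $\omega$ is half the sum of $m$ pulled-back area forms. Each of these has rank at most two, while $\omega$ has rank $2(N-1)$. Hence $m\ge N-1$.

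The triangles of Ref.~\cite{Tamate} have great-circle sides, whereas ours are in general curved. This is unavoidable once each vertex depends only on its own state, even if we allow more points, weights, and discontinuous assignments. {\it Let $N\ge3$, let $U\subset P$ be open and nonempty, let $q_1,\dots,q_m$ be arbitrary maps from $U$ to qubit states, and let $w_1,\dots,w_m$ be real. Then the relation
\begin{equation}
 \gamma(p,p',p'')=\sum_{k=1}^m w_k\,\gamma\bigl(q_k(p),q_k(p'),q_k(p'')\bigr) \label{eq:straight}
\end{equation}
fails modulo $2\pi$ for some triple in $U$ for which all terms are defined.} Principal values are taken on the right. The proof compares ranks of kernels, in the spirit of Calabi's treatment of holomorphic isometries \cite{Calabi}.

Assume that Eq.~(\ref{eq:straight}) always holds. By restricting to a subspace we may take $N=3$. Divide the Bloch sphere into finitely many pieces of small diameter. This divides $U$ into finitely many sets, on each of which every $q_k$ stays in one piece. One of these sets, $Z$, is dense in some open ball. Choose $o\in Z$ in that ball, and an orthonormal basis in which $o=(1,0,0)$. We write nearby states as $(1,x_1,x_2)$, up to normalization. Let $\zeta_k(x)$ be the stereographic coordinate of $q_k(x)$ centered at $q_k(o)$.

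If the pieces are small enough, then $|\zeta_k|\le1/2$ on $Z$, and the right side of Eq.~(\ref{eq:straight}) has modulus less than $\pi/2$ for triples in $Z$. For the triple $(o,x,y)$ with $|x|,|y|<1$, the left side is
\begin{equation}
 \varGamma(x,y)=\im\log(1+x_1\bar y_1+x_2\bar y_2),
\end{equation}
whose modulus is also less than $\pi/2$. For such $x,y\in Z$ we thus have an equality of real numbers,
\begin{equation}
 \varGamma(x,y)=\sum_kw_k\im\log\bigl[1+\zeta_k(x)\overline{\zeta_k(y)}\bigr]. \label{eq:kernel}
\end{equation}

Choose $0<\rho<1/2$ so that the torus $T$ of points $(\rho\ee^{\ii\theta_1},\rho\ee^{\ii\theta_2})$ lies in the ball. We regard $\varGamma$ as an integral operator on $L^2(T)$, with the uniform probability measure. Expanding the logarithm shows that $\ee^{\pm\ii(l_1\theta_1+l_2\theta_2)}$, with $l_1,l_2\ge0$ and $l=l_1+l_2\ge1$, are orthonormal eigenfunctions whose eigenvalues have modulus
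\begin{equation}
 \frac{\rho^{2l}}{2l}\binom{l}{l_1}.
\end{equation}
There are $d(d+3)$ of them with $l\le d$. The distance in operator norm from $\varGamma$ to any operator of rank less than $d(d+3)$ is therefore at least $\rho^{2d}/(2d)$.

On the other hand, truncating each logarithmic series in Eq.~(\ref{eq:kernel}) after $L$ terms leaves a sum of $2mL$ products of a function of $x$ and a function of $y$. The error is at most $4^{-L}\sum_k|w_k|$. Since $Z$ is dense in the ball, there is a measurable map $\tau:T\to Z$ with finitely many values, so close to the identity that $|\varGamma(\tau x,\tau y)-\varGamma(x,y)|\le4^{-L}$. Hence $\varGamma$ is within $4^{-L}(1+\sum_k|w_k|)$ of an operator of rank at most $2mL$. Taking $L=\lfloor d^2/(2m)\rfloor$ gives
\begin{equation}
 \frac{\rho^{2d}}{2d}\le4^{-\lfloor d^2/(2m)\rfloor}\Bigl(1+\sum_k|w_k|\Bigr)
\end{equation}
for every $d$. This is false for large $d$, which proves the statement.

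\section{Canonical points of a three-state system} \label{sec:example}

For $N=3$, a representation with all the above properties can be written down directly. Let
\begin{equation}
 \ket{a_\pm(\beta)}=\cos\frac\beta2\ket0\pm\sin\frac\beta2\ket1 .
\end{equation}
Up to a rotation and a phase, every product vector has the form $\ket{a_+(\beta')}\ket{a_-(\beta')}$ with $0\le\beta'\le\pi/2$. We let $\tilde h$ send it to
\begin{equation}
 \cos\frac{\beta'}2\ket{00}-\sin\frac{\beta'}2\ket{11}, \label{eq:qutrit}
\end{equation}
with the same rotation and phase. The Majorana points of this state are $a_\pm(\beta)$, where
\begin{equation}
 \tan\frac{\beta'}2=\tan^2\frac\beta2 . \label{eq:rule}
\end{equation}
The canonical points are thus found by sliding the Majorana points $\mathbf m_\pm$ symmetrically toward each other along their great circle, until their half angle has changed from $\beta$ to $\beta'$. Coincident and antipodal pairs do not move. In vector form,
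\begin{equation}
 \mathbf r_\pm=\frac{2(\mathbf m_++\mathbf m_-)\pm\frac12|\mathbf m_+-\mathbf m_-|\,(\mathbf m_+-\mathbf m_-)}{3+\mathbf m_+\cdot\mathbf m_-}.
\end{equation}

This rule is a homeomorphism of pairs, and both it and its inverse are smooth for distinct points. The overlap of the vector (\ref{eq:qutrit}) with the product vector is $\cos^3(\beta'/2)+\sin^3(\beta'/2)>0$. So $\tilde h(a)$ is the unit vector on the prescribed ray that is in phase with $a$, and it does not depend on the choice of rotation.

To check Eq.~(\ref{eq:key}), we vary the parameters in turn. Under a change of $\beta'$ both forms vanish, because both vectors are real. Under a change of phase they agree. Under a rotation they also agree, because both vectors have mean spin $\cos\beta'$ along the bisector. These variations span all directions for $0<\beta'<\pi/2$, and all directions along the coincident pairs. Antipodal pairs follow by continuity.

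In the example of Ref.~\cite{Tamate}, the Majorana points of the varying state rotate around the equator with half angle $\pi/4$. Its canonical points rotate with them, with half angle $\arccos(2\sqrt2/3)$.

As an example in which no state is coherent, take
\begin{equation}
 \ket{\varPsi_l}=\cos\frac\varTheta2\ket{00}-\ee^{2\pi\ii l/3}\sin\frac\varTheta2\ket{11},
\end{equation}
with $l=1,2,3$ and $0<\varTheta<\pi/2$. Equation~(\ref{eq:three}) gives
\begin{equation}
 \gamma=3\arg\Bigl(\cos^2\frac\varTheta2+\ee^{-2\pi\ii/3}\sin^2\frac\varTheta2\Bigr). \label{eq:direct}
\end{equation}
The geodesic triangle consists of the states $\cos(\vartheta/2)\ket{00}-\ee^{\ii\delta}\sin(\vartheta/2)\ket{11}$ with
\begin{equation}
 \cot\vartheta=2\cot\varTheta\,\cos(\delta-\delta_0),\qquad|\delta-\delta_0|\le\frac\pi3,
\end{equation}
where $\delta_0=\pi/3,\pi,5\pi/3$ on the three sides. The two canonical points have polar angle $\vartheta$ and azimuths $\delta/2$ and $\delta/2+\pi$. They are exchanged after one circuit and trace a single hexagon, with solid angle
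\begin{equation}
 \varOmega=\int_0^{2\pi}(1-\cos\vartheta)\,\dd\delta .
\end{equation}
For small $\varTheta$ we have $\vartheta\simeq\varTheta/[2\cos(\delta-\delta_0)]$, so $\varOmega\simeq3\sqrt3\,\varTheta^2/4$. Equation~(\ref{eq:direct}) gives $\gamma\simeq-3\sqrt3\,\varTheta^2/8$, in agreement with $\gamma=-\varOmega/2$.

By Eq.~(\ref{eq:rule}), the Majorana points satisfy $1-\cos\beta\simeq\vartheta$ and sweep a solid angle of approximately $3\varTheta\log(2+\sqrt3)$. This is of first order in $\varTheta$, although the phase is of second order. In the Majorana picture the correlation term must therefore cancel almost all of the visible area. The area swept by the canonical points needs no correction.

\section{Summary} \label{sec:summary}

We have shown that the pure states of an $N$-state system can be represented, one to one and covariantly under rotations, by $N-1$ unordered points whose total swept solid angle gives the geometric phase exactly. One assignment of points serves for all triples of mutually nonorthogonal states and all piecewise analytic loops, including those that pass through degenerate states. It removes both the triple-dependent unitary transformation of Ref.~\cite{Tamate} and the correlation term of Refs.~\cite{Hannay,Bruno,Liu}. The number of points is minimal, and for $N\ge3$ great-circle sides are impossible with any finite number of points.

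The points are explicit for $N=3$. For larger $N$ they are defined by a flow that depends on auxiliary choices, and we have not found a closed formula for them.

\end{document}
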